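\documentclass[12pt]{article}
\usepackage{amsmath}

\title{The color superconducting gap and the running of the coupling below the Debye mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the gap $\Delta$ of dense quark matter beyond the known exponent and prefactor. The chromomagnetic coupling turns out to keep running below the Debye mass, with the coefficient $11N_c/3$ replaced by $0.0347N_c$. The accepted asymptotic prefactor of the gap is therefore incomplete: for three colors it must be multiplied by 1.029. We also obtain the complete next term of $\ln\Delta$, of order $g\ln g$. The term of order $g$ is found up to one constant, which is the first correction to this 3\% effect. The calculated terms increase the gap substantially and remove its leading dependence on the renormalization scale.
\end{abstract}

\section{INTRODUCTION}

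Cold quark matter is a superconductor, and most questions about its phases come down to the size of the gap. Early estimates based on gluon exchange gave about 1 MeV \cite{BL}. Instanton models raised this to about 100 MeV \cite{inst}. Shuryak's survey \cite{Shu} described the resulting competition between the two-flavor and the color-flavor locked \cite{CFL} condensates. It also pointed out that at very high density instantons are screened, so that gluon exchange must take over.

In that domain no model is needed. Son \cite{Son} showed that unscreened magnetic gluons make $\ln\Delta$ proportional to $1/g$. The prefactor was obtained in \cite{pref} and corrected for the quark self-energy in \cite{BLR,WR}. For two-flavor pairing, with three colors and $N_f$ massless flavors at chemical potential $\mu$, the result is
\begin{equation}\label{old}
\Delta_0=512\pi^4\Big(\frac2{N_f}\Big)^{5/2}\frac{\mu}{g^5}
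\exp\Big(-\frac{3\pi^2}{\sqrt2\,g}-\frac{\pi^2+4}{8}\Big).
\end{equation}
It is generally taken to be exact as $g\to0$ \cite{review}.

Two questions have remained open. The first is whether the coupling runs below the Debye mass. Beane, Bedaque and Savage \cite{BBS} noticed that any such running changes the prefactor. Lacking the relevant beta function, they used the one of pure glue and found a factor of 20. The matter was listed as unsettled in \cite{Ris}, and the low energy expansion of \cite{SS} contains no such running. The second question is the next order in $g$ \cite{Ris,RWR}. Without it one does not know at which scale to take $g$ in the exponent, and this ambiguity still obstructs weak coupling studies of the phase diagram\footnote{Ref.~\cite{Fuj} quotes a different exponent. It corresponds to giving forward magnetic exchange the weight 3, instead of the forward value 2 of the factor $3-\cos\theta$. We use the standard kernel.} \cite{Fuj}.

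Below we answer the first question and most of the second. With $g=g_{\overline{\rm MS}}(2\mu)$, the outcome for three colors is
\begin{equation}\label{new}
\ln\frac{\Delta}{\Delta_0}=0.029+g\,(2.14\,\ell+1.30+\delta)+O(g^2),
\qquad \ell=\ln\frac{2\mu}{m},
\end{equation}
where $m^2=N_fg^2\mu^2/2\pi^2$ is the Debye mass squared. Here and below, $O(g^2)$ allows for powers of $\ell$. The number $\delta$ is independent of $g$ and $N_f$. It is the first correction to the term 0.029, and we have not evaluated it. The method is resummed perturbation theory, with diagrams selected by power counting.

\section{WHICH CORRECTIONS MATTER?}

Let $C=(N_c+1)/2N_c$ be the color factor of the antisymmetric diquark, and put
\[
\gamma^2=\frac{g^2C}{12\pi^2},\qquad R=\frac{C_F}{C}=N_c-1,\qquad
\Lambda=\frac{256\mu^6}{\pi m^5}.
\]
We use the background Coulomb gauge. The quark field is normalized so that its inverse propagator near the Fermi surface is $iZ(\omega)\omega-(|{\bf p}|-p_F)$. The gap equation is \cite{Son,pref,WR}
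\begin{equation}\label{gap}
\phi(\omega)=\frac12\int_{-\infty}^{\infty}
\frac{d\omega'\,{\cal K}(\omega-\omega')\,\phi(\omega')}
{Z(\omega')\sqrt{\omega'^2+\Delta^2(\omega')}},\qquad \Delta=\frac{\phi}{Z}.
\end{equation}
At lowest order, magnetic and electric exchange give
\begin{equation}\label{K0}
{\cal K}(\Omega)=3\gamma^2\!\int_0^{2\mu}\!q\,dq
\Big[\frac1{q^2+\pi m^2|\Omega|/4q}+\frac1{q^2+m^2}\Big]
\simeq\gamma^2\ln\frac{\Lambda}{|\Omega|}.
\end{equation}
In the variable $x=\ln(\Lambda/\omega)$ the kernel is approximately $\gamma^2\min(x,x')$, and the square root cuts the integral off at $x_0=\ln(2\Lambda/\Delta)$. The leading solution is $\phi=\sin\gamma x$, with $x_0=\pi/2\gamma$.

The eigenvalue of this kernel is $(2\gamma x_0/\pi)^2$. If we perturb the kernel and require that the eigenvalue stay equal to one, we get
\begin{equation}\label{sens}
\delta\ln\Delta=\int_0^{x_0}\!dx\int_0^{x_0}\!dx'\,
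\sin\gamma x\;\delta{\cal K}(x,x')\,\sin\gamma x'.
\end{equation}
Each unrestricted integration supplies a factor $1/g$. Three classes of corrections are therefore only $O(g^2)$ in $\ln\Delta$.

(i) Terms of order $g^2$ which require one of the energies to exceed $\mu$ times a fixed power of $g$. They include retardation of electric gluons, momenta far from the Fermi surface, antiquarks, and all corrections which vanish as a power of the energy. One integration is then confined to $x=O(\ell)$ and gives $g\ell^2$.

(ii) Terms of order $g^2$ which require both energies to be near $\Delta$. The Meissner effect and the influence of the gap on $Z$ are of this kind. So is the difference between $\Delta(0)$ and the gap on the mass shell.

(iii) Terms of order $g^4$ without a logarithm of the energy. They include radiative corrections to large angle scattering, to the Debye mass and to Landau damping.

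Instantons, whose sizes are cut off at $1/\mu$ \cite{Shu}, add to ${\cal K}$ a constant proportional to $e^{-8\pi^2/g^2}$. It does not contribute at any order of this expansion.

We are left with the exact shape of (\ref{K0}) near $x=x'$, and with the higher order terms that contain $\ln\omega$. Such logarithms come from gluons of momentum $k\ll m$. Their frequency $\nu$ can lie in two scaling regions.

The region $\nu\sim k^3/m^2$ was analyzed to all orders by Sch\"afer and Schwenzer \cite{SS}. Its logarithms are those of the one-loop quark self-energy, of the Cooper ladder (which is Eq.~(\ref{gap}) itself), and of forward particle-hole ladders, with one logarithm per rung. Vertex corrections and crossed diagrams are suppressed by powers of $\omega^{1/3}$.

The other region is $\nu\sim k$. Here every gluon propagator is of order $1/m^2$, and a hard dense loop (HDL) vertex with $j$ legs is of order $g^{j-2}m^2k^{2-j}$. Each loop thus costs $g^2k^2/m^2$. The same estimate holds between the two regions, where the factor $\nu/k$ in the measure cancels against the one in the Landau damping. For quark lines and their vertices these are power corrections. {\em The static magnetic self-energy is an exception}, because its HDL term vanishes. Its one-loop term is of order $m^2\cdot g^2k^2/m^2=g^2k^2$. This has the dimension of the Yang-Mills term, and so it can renormalize the coupling logarithmically. A second loop of the same kind is again a power correction. Forward ladders modify the first loop by a relative amount $g^2\ln(m/\nu)$, at most $O(g)$, and four-quark vertices modify it by $O(g^2)$.

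The logarithm in ${\cal K}$ is therefore governed by the $1/q^2$ singularity of static magnetic exchange. In the static limit the background field Ward identity equates the vertex to the momentum derivative of the inverse quark propagator\footnote{The relevant order of limits is discussed in \cite{BRST}.}. In our normalization this is a unit vector. If the static effective action for a field of wave number $q$ is written as $B^2/2g_M^2(q)$, then
\begin{equation}\label{K1}
{\cal K}(\Omega)={\rm const}+\frac{C}{4\pi^2}\int
\frac{g_M^2(q)\,q^2\,dq}{q^3+\pi m^2|\Omega|/4}.
\end{equation}
By (iii), the constant may be taken from (\ref{K0}).

The function $Z$ is known. At energy $\mu+\varepsilon$, Gerhold and Rebhan \cite{GR} found the gauge independent on-shell self-energy
\[
{\rm Re}\,\Sigma=\frac{g^2C_F\mu^2}{8\pi^2(\mu+\varepsilon)}
-\frac{g^2C_F}{12\pi^2}\,\varepsilon\Big(\ln\frac{4m}{\pi|\varepsilon|}+1\Big)+\dots
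\]
Since $\ln(4m/\pi\omega)=x-6\ell$, this gives
\begin{equation}\label{Z}
Z=1+R\gamma^2\big(x-6\ell+\tfrac52\big).
\end{equation}
The only missing ingredient is $g_M(q)$ at one loop.

\section{GLUONS IN A CONSTANT COLOR MAGNETIC FIELD}

A constant abelian magnetic field induces no HDL current, so it solves the equations of motion. The determinant around it is then gauge independent. We evaluate it in the temporal gauge, where ghosts do not feel the field.

Consider one complex gluon field of unit charge, with $[P_i,P_j]=iF_{ij}$. Linearizing the HDL equations \cite{HDL} at Euclidean frequency $\nu>0$ gives the operator
\begin{equation}\label{O}
{\cal O}_{ij}=(\nu^2+P^2)\delta_{ij}-P_iP_j+2iF_{ij}
+m^2\Big\langle\frac{\nu\,v_iv_j}{\nu+i{\bf v}\cdot{\bf P}}\Big\rangle ,
\end{equation}
where the brackets average over unit vectors ${\bf v}$. The last term contains all the HDL vertices we need. Any function of ${\bf v}\cdot{\bf P}$ is already Weyl ordered, so the symbol of this term is simply the usual HDL self-energy. The full symbol is $H+\frac{3i}2F$, with
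\begin{gather}
H=T\,(1-\hat k\hat k)+L\,\hat k\hat k,\qquad
T=K^2+m^2t,\qquad L=c\,(K^2+m^2h),\label{TL}\\
K^2=\nu^2+k^2,\quad k=\nu\tan\theta,\quad c=\cos^2\theta,\quad n=\sin^2\theta,\nonumber\\
h=\frac{1-\theta\cot\theta}{n},\qquad t=\frac{1-h}2 .\nonumber
\end{gather}

We expand in $B$ at fixed $\nu$. Let subscripts on $H$ denote derivatives with respect to $k_a$, and put $G=H^{-1}$, $X_a=GH_a$. The required expansion is known from the theory of orbital magnetism (Eqs.~(18) and (23) of \cite{Raoux}). For a matrix symbol $H$ and a field along $z$, the $B^2$ term of ${\rm Tr}\ln H$ per unit volume is
\[
\frac{B^2}{24}\int\frac{d^3k}{(2\pi)^3}\,
{\rm tr}\big(GH_{xx}GH_{yy}-GH_{xy}GH_{xy}+2[X_x,X_y]^2\big).
\]
The first order change of the inverse is $\frac i2F_{ab}X_aX_bG$. We add the spin term $\frac{3i}2F$ to second order and average over the direction of the field, using $\overline{F_{ab}F_{cd}}=B^2(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc})/3$. The $B^2$ term of ${\rm Tr}\ln{\cal O}$ becomes $(B^2/144)\int d^3k\,W/(2\pi)^3$, where
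\begin{align}
W={}&{\rm tr}\big(GH_{aa}GH_{bb}-GH_{ab}GH_{ab}\big)+2\,{\rm tr}[X_a,X_b]^2\nonumber\\
&+36\big([X_a,X_b]G\big)_{ab}-54\big[({\rm tr}\,G)^2-{\rm tr}\,G^2\big].\label{W0}
\end{align}

Now take ${\bf k}$ along the third axis, let $\alpha,\beta=1,2$, and write $u=(L-T)/k$, $w=(L'-2u)/k$. Denote by $S_{ab}$ the matrix $e_ae_b+e_be_a$. The derivatives are
\begin{gather*}
H_3={\rm diag}(T',T',L'),\qquad H_{33}={\rm diag}(T'',T'',L''),\\
H_\alpha=uS_{\alpha3},\qquad H_{3\alpha}=u'S_{\alpha3},\qquad
H_{\alpha\beta}=\delta_{\alpha\beta}\,{\rm diag}\Big(\frac{T'}k,\frac{T'}k,w\Big)+\frac uk S_{\alpha\beta}.
\end{gather*}
It is convenient to use $D=k\,\partial_k$ and the dimensionless quantities
\[
r=\frac LT,\quad s=r-1,\quad \tau=D\ln T,\quad\lambda=D\ln L,\quad
\rho=\lambda-\tau,\quad\zeta=\frac{3k^2}T .
\]
The four terms of (\ref{W0}), in the same order, give
\begin{align}
k^4W={}&\Big[8(D\tau+\tau^2-\tau)(\tau+s)+4\tau^2+8\tau s-4s^2
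-\frac8r(r\lambda-\tau-s)^2\nonumber\\
&\quad+4(D\lambda+\lambda^2-\lambda)\Big(\lambda-\frac{2s}r\Big)
+2\Big(\lambda-\frac{2s}r\Big)^2\Big]\nonumber\\
&-\Big[\frac{16s^2\rho^2}r+\frac{8s^4}{r^2}\Big]
+\frac{24\zeta s(2\rho+s)}r-\Big[12\zeta^2+\frac{24\zeta^2}r\Big].\label{W1}
\end{align}

The inverse powers of $r$ are singular at small $\nu$, as usual in the temporal gauge. They can all be collected into a total derivative. From (\ref{TL}) one has $DT=3k^2+L-T$, which means $\tau=s+\zeta$. Using also $Ds=r\rho$ and $D\zeta=\zeta(2-\tau)$, one verifies by differentiation that
\begin{align}
k^4W&=4E+(D-1)U,\label{ident}\\
U&=4\tau^2+8s\tau+2\lambda^2+16s+(24\zeta-16s-8s\lambda)/r,\nonumber\\
E&=2\tau^3+\lambda^3-6s\lambda(\lambda+2)+6r\lambda\tau
-9\tau^2+30s\tau-12s^2-6\zeta.\nonumber
\end{align}
In $\int k^2dk\,W$ the function $U$ gives the boundary term $U/k$. It vanishes at $k=0$, and at large $k$ it equals $88k/\nu^2+O(1/k)$. This is a pure power divergence, independent of $m$, which is absent in dimensional regularization.

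To make $E$ explicit, define
\[
A_T=\frac{m^2t}{K^2+m^2t},\quad A_L=\frac{m^2h}{K^2+m^2h},\quad
\sigma=1-\frac{ch}t,\quad\eta=1-\frac th .
\]
Equation (\ref{TL}) then gives
\begin{equation}\label{lin}
\lambda=-2\eta A_L,\qquad s=-n+(n-\sigma)A_T,\qquad\tau=2n-(2n+\sigma)A_T,
\end{equation}
and also $r\lambda=-2(n+s)$. With the last relation, $E$ splits into $E_L+E_T$, where
\begin{align}
E_L&=\lambda^3+6\lambda^2+12n\lambda,\nonumber\\
E_T&=2\tau^3-9\tau^2+18s\tau-12s^2-12n\tau-6\tau+6s.\label{E}
\end{align}
Finally we integrate over $\nu$ and sum over the complex gluons, whose squared charges add up to $N_c/2$. The gluon contribution to $8\pi^2/g_M^2$ is
\begin{equation}\label{b}
-N_c\int\frac{d\nu}\nu\,b(\nu),\qquad
b(\nu)=-\frac1{9\pi}\int_0^{\pi/2}\frac{E}{n}\,d\theta .
\end{equation}

Let us check this formula in two ways. For $m=0$ we have $E=E_0=16n^3-108n^2-18n$, and (\ref{b}) gives $b=11/3$, as it should. At first order in $m^2$,
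\[
\frac{E-E_0}n=\frac{m^2}{\nu^2}\,c\,\big[24+84n-24n^2-54(1+n)h\big],
\qquad b=\frac{11}3-\frac{5m^2}{12\nu^2}.
\]
This term can also be found without (\ref{W0}). One traces the HDL term of (\ref{O}) with the exact $m=0$ propagator, $(\nu^2+P^2+2iF)^{-1}_{ij}+P_i(\nu^2+P^2)^{-1}P_j/\nu^2$. The $B^2$ part is
\[
B^2m^2\int\frac{d^3k}{(2\pi)^3}
\Big[\frac{4k^2}{3K^8}-\frac1{K^6}+\frac{8\,\theta\cot\theta}{3K^6}\Big]
=\frac{5B^2m^2}{96\pi\nu^3}.
\]
Since the $B^2$ term of ${\rm Tr}\ln{\cal O}$ equals $-B^2b/8\pi\nu$, the two results agree. Higher orders in $m^2$ decrease too fast in $k$ to produce boundary terms, so none has been lost.

\section{THE COUPLING BELOW THE DEBYE MASS}

The quantities $A_T$ and $A_L$ lie between 0 and 1, while $\sigma$ and $\eta$ are $O(n)$. Hence $E/n$ is bounded uniformly in $\nu$, and the limit $\nu\ll m$ can be taken under the integral by setting $A_T=A_L=1$. We mark this limit by a star:
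\[
E_T^*=12n\sigma-3\sigma^2-2\sigma^3,\qquad
E_L^*=-24n\eta+24\eta^2-8\eta^3 .
\]
The integrand is smooth and is listed in Table 1. Simpson's rule gives 0.981 for its integral, and the seven-point Newton-Cotes rule gives 0.980. Thus
\begin{equation}\label{bstar}
b_*=-\frac1{9\pi}\int_0^{\pi/2}\frac{E_T^*+E_L^*}{n}\,d\theta=0.0347 .
\end{equation}
Screening reduces the beta function about a hundred times, but {\em it does not remove it}. At these scales the gluons are heavy, and the logarithm is produced by gapless colored particle-hole pairs. A similar term $q^2\ln q$ is known in the spin susceptibility of ordinary Fermi liquids \cite{BKV}.

\begin{table}[h]
\centering
\caption{The integrands of Eqs.~(\ref{bstar}) and (\ref{J}).}
\medskip
\begin{tabular}{rcccccr}
\hline
$\theta$&$\sigma$&$\eta$&$E_T^*/n$&$-E_L^*/n$&$-(E_T^*+E_L^*)/n$&$f$\quad\ \\
\hline
$0^\circ$&0&0&0&0&0&$-19.775$\\
$15^\circ$&0.02743&0.04067&0.2949&0.3915&0.0966&$-22.232$\\
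$30^\circ$&0.10994&0.15736&1.1636&1.5242&0.3606&$-27.789$\\
$45^\circ$&0.24806&0.33505&2.5465&3.2546&0.7081&$-31.886$\\
$60^\circ$&0.44247&0.55159&4.2955&5.2922&0.9967&$-29.131$\\
$75^\circ$&0.69346&0.78147&6.0604&7.1383&1.0779&$-14.901$\\
$90^\circ$&1&1&7&8&1&$13.737$\\
\hline
\end{tabular}
\end{table}

The scale at which one regime replaces the other is determined by
\[
J=\int_0^\infty\frac{d\nu}\nu\Big[b(\nu)-\frac{11}3\Theta(\nu-m)-b_*\Theta(m-\nu)\Big].
\]
By (\ref{lin}), $E_T$ is a cubic polynomial in $A_T$, and $E_L$ is one in $A_L$. At fixed $\theta$,
\[
\int_0^\infty\frac{d\nu}\nu\big[A_T^j-\Theta(m-\nu)\big]
=\frac12\ln(ct)-\frac12\sum_{i=1}^{j-1}\frac1i ,
\]
and the same holds for $A_L$ with $t$ replaced by $h$. Collecting the coefficients, we get
\begin{align}
J&=-\frac1{18\pi}\int_0^{\pi/2}d\theta\,
\Big[-\frac{3E_0}n\ln\cos\theta+\frac{3E_T^*+2E_L^*}n\ln\cos\theta+f\Big],\label{J}\\
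nf&=(E_T^*-E_0)\ln\frac t{\cos\theta}+E_L^*\ln h+3(2n+\sigma)^2(\sigma-2n)\nonumber\\
&\quad+84n^2-6n\sigma+3\sigma^2-24\eta^2+12\eta^3 .\nonumber
\end{align}
The first term integrates to $-\pi(99\ln2+135/4)=-321.61$. In the second we separate $5n^2\ln\cos\theta$, whose integral is $-5\pi(12\ln2+9)/64=-4.25$, and the table gives $0.3$ for the remainder. For the third term both quadrature rules give $-34.55$. Hence $J=6.37$.

It remains to renormalize. In $d=3-2\epsilon$ space dimensions the vacuum coefficient $11/3$ becomes $4-(d-1)/6$, the sum of its spin and orbital parts. It multiplies
\[
8\pi^2\int_{|\nu|>m}\frac{d\nu\,d^dk}{(2\pi)^{d+1}K^4}
=\frac1{2\epsilon}+\ln\frac{\bar\Lambda}{2m},
\]
where $\bar\Lambda$ is the $\overline{\rm MS}$ scale. The finite part is $\frac{11}3\ln(\bar\Lambda/2m)+\frac16$.

For the hard quark loop, the squared Dirac operator gives the energy density $\frac23B^2\int P^{-4}$ per flavor of unit charge. In the Fermi sea this integral is
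\[
\int\frac{d^dp}{(2\pi)^d}\Big[\frac{\Theta(p-\mu)}{4p^3}-\frac{\delta(p-\mu)}{4p^2}\Big]
=\frac1{8\pi^2}\Big[\frac1{2\epsilon}+\ln\frac{\bar\Lambda}{2\mu}\Big],
\]
and the squared quark charges add up to $1/2$.

For a field of wave number $q\ll m$, the expansion in gradients holds when $\nu\gg q$. Lower frequencies involve no scale other than $q$, so the integral in (\ref{b}) effectively ends at $\nu=\kappa q$, with $\kappa$ a pure number. Altogether,
\begin{gather}
\frac{8\pi^2}{g_M^2(q)}=\frac{8\pi^2}{g_1^2}-N_cb_*\ln\frac m{\kappa q},\label{gM}\\
\frac{8\pi^2}{g_1^2}=\frac{8\pi^2}{g^2(\bar\Lambda)}
-\frac{11N_c}3\ln\frac{\bar\Lambda}{\xi m}+\frac{2N_f}3\ln\frac{\bar\Lambda}{2\mu},\label{g1}\\
\xi=2\exp\Big[-\frac3{11}\Big(J+\frac16\Big)\Big]=0.336 .\nonumber
\end{gather}
Quark loops stop contributing at $2\mu$, and the ordinary gluon running stops at about $m/3$. The coupling $g_1$ does not depend on $\bar\Lambda$ at this order. Pairing involves $q^3$ of order $m^2\Delta$ or larger, so $q\gg\Delta$, and it was legitimate to compute the loop in normal matter.

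\section{THE GAP}

Averaged over the sign of $\omega'$, the logarithm in (\ref{K0}) is exactly
\[
\min(x,x')-\tfrac12\ln\big(1-e^{-2|x-x'|}\big).
\]
The second term has short range, and its integral is $\pi^2/12$. On a function which varies over $x\sim1/\gamma$ it acts as $(\pi^2/12)\,\delta(x-x')$. Moving it to the left side of (\ref{gap}) multiplies the rest of the kernel by $1+\pi^2\gamma^2/12$.

By (\ref{K1}), the slope $d{\cal K}/dx$ is $Cg_M^2(q)/12\pi^2$ taken at $q^3=\pi m^2\omega/4$, where $\ln(m/q)=(x-6\ell)/3$. We set $\kappa=1$ for the moment. The effective slope is then
\begin{gather*}
p(x)=\gamma_1^2\Big(1+\frac{\pi^2\gamma^2}{12}\Big)\big[1+\beta\gamma^2(x-6\ell)\big],\\
\gamma_1^2=\frac{g_1^2C}{12\pi^2},\qquad\beta=\frac{N_cb_*}{2C}.
\end{gather*}
Differentiating the gap equation twice gives
\[
(\phi'/p)'+\phi/Z=0,\qquad\phi(0)=0,\qquad\phi'(x_0)=0 .
\]
The errors made near the two ends belong to classes (i)--(iii). In terms of the phase defined by $\tan\vartheta=\sqrt{p/Z}\,\phi/\phi'$, the problem reads
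\begin{equation}\label{phase}
\vartheta'=\sqrt{p/Z}-\tfrac14(\ln pZ)'\sin2\vartheta,\qquad
\vartheta(0)=0,\qquad\vartheta(x_0)=\frac\pi2 .
\end{equation}

Let us first put $\beta=0$. Define $\gamma_2^2=p/Z(0)$ and $z=\int_0^x\sqrt{p/Z}\,dx$. Since $Z$ is linear in $x$,
\[
\gamma_2x=z+\frac{az^2}4,\qquad
\frac{d\vartheta}{dz}=1-\frac{a\sin2\vartheta}{4+2az},\qquad
a=R\gamma_2\,[1+O(g^2)].
\]
To second order in $a$, the end point is
\[
z_0=\int_0^{\pi/2}\!d\vartheta\Big[1+\frac a4\sin2\vartheta
-\frac{a^2}8\vartheta\sin2\vartheta+\frac{a^2}{16}\sin^22\vartheta\Big]
=\frac\pi2+\frac a4-\frac{\pi a^2}{64}.
\]
Therefore, using (\ref{Z}) for $Z(0)$,
\begin{gather*}
x_0=\frac\pi{2\gamma_2}+\frac{\pi^2+4}{16}R+\frac{3\pi}{64}R^2\gamma,\\
\frac\pi{2\gamma_2}=\frac\pi{2\gamma_1}
+\pi\gamma\Big[\frac{5R}8-\frac{3R\ell}2-\frac{\pi^2}{48}\Big].
\end{gather*}

Now restore $\beta$. At first order, the extra phase accumulated in (\ref{phase}) is $\beta\gamma^3(x_0^2/4-3\ell x_0)-\beta\gamma/4$. It is compensated by shifting $x_0$ by
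\[
-\frac{\pi^2-4}{16}\,\beta+\frac{3\pi}2\,\beta\gamma\ell .
\]
Adding the pieces, we arrive at our main result:
\begin{align}
\ln\frac{\Delta}{2\Lambda}={}&-\frac\pi{2\gamma_1}-\frac{\pi^2+4}{16}R+\frac{\pi^2-4}{16}\beta\nonumber\\
&+\pi\gamma\Big[\frac32(R-\beta)\ell+\frac{\pi^2}{48}-\frac{5R}8-\frac{3R^2}{64}\Big]
+g\,\delta+O(g^2).\label{main}
\end{align}
The second term reproduces the self-energy factor of \cite{BLR,WR}. The form of the third can be checked against \cite{BBS}. If $b_*$ is replaced by $11/3$, it becomes $\frac{33}{16}(\frac{\pi^2}4-1)$ for three colors, which is exactly their exponent.

The constant $\delta$ collects the corrections of relative order $g$ to this third term. They come from $\kappa$, from the forward ladders inside the loop of Section 4, from the slow running inside the Landau damping cutoff, and from the products $\beta R$ and $\beta^2$. All of them belong to the scale invariant region far below $m$, so they involve neither $\ell$ nor $N_f$. We have no bound on $\delta$. As an indication of its size, changing $\kappa$ by a factor $e$ changes $\delta$ by $3\pi\beta\gamma/4g$, which is 0.014 for three colors.

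For $N_c=3$ we have $R=2$, $\beta=0.078$ and $\pi\gamma=g/3\sqrt2$. With $\bar\Lambda=2\mu$, Eq.~(\ref{g1}) gives
\[
-\frac\pi{2\gamma_1}=-\frac{3\pi^2}{\sqrt2\,g}+\frac{33\,g}{16\sqrt2}\,(\ell-\ln\xi)
=-\frac{3\pi^2}{\sqrt2\,g}+g\,(1.458\,\ell+1.589).
\]
The square bracket in (\ref{main}) contributes $g\,(0.680\,\ell-0.290)$, and $(\pi^2-4)\beta/16=0.029$. The sum is Eq.~(\ref{new}).

\section{OTHER PHASES AND OTHER THEORIES}

So far all paired quarks had a common gap, as in the two-flavor phase. With color-flavor locking there are a singlet gap $\Delta_1$ and an octet gap $\Delta_8$. The antitriplet part of the anomalous propagator is $(f_1+4f_8)/6$, where $f_i=\Delta_i/\sqrt{\omega^2+\Delta_i^2}$. Only the end point $x_0$ is affected, and (\ref{main}) holds for the combination
\[
\ln\Delta=\frac{\Delta_1\ln\Delta_1+4\Delta_8\ln\Delta_8}{\Delta_1+4\Delta_8}.
\]
Since $\Delta_1/\Delta_8=2+O(g)$ \cite{Sch}, we get $\Delta_8=2^{-1/3}\Delta\,[1+O(g)]$. The new constant and the $g\ln g$ term are thus common to the two competing phases. They raise the scale $\sqrt{\mu\Delta}$, which sets the strange quark mass at which locking is lost.

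Equation (\ref{main}) also covers two theories which can be simulated on the lattice. For two colors, $C=3/4$ and $R=1$, and the new factor in the prefactor is 1.017. For three colors at large isospin density \cite{iso} the pair is a color singlet, so $C=4/3$ and $R=1$, and the factor is 1.014.

\section{SUMMARY}

We have found that the chromomagnetic coupling of cold quark matter continues to run below the Debye mass, with the coefficient (\ref{bstar}). For three colors, the ratio of the gap to the standard expression (\ref{old}) therefore tends to 1.029 at infinite density, rather than to 1 or to 20.

The $g\ln g$ term of $\ln\Delta$ has been obtained completely. The term of order $g$ has been obtained up to the constant $\delta$, and this fixes its whole dependence on the renormalization scale and on the number of flavors. To find $\delta$ one must compute the loop of Section 4 at finite wave number and include its forward ladders.

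The calculated corrections are positive and large. At $g=1$ and $N_f=3$ they add 4.8 to a leading exponent of $-20.9$. At the couplings relevant for compact stars they are comparable to the leading exponent itself. The expansion cannot be trusted there, and it does not decide how pairing at such densities is shared between gluon exchange and instantons.

{\small
\begin{thebibliography}{99}
\bibitem{BL} D. Bailin and A. Love, Phys. Rep. 107 (1984) 325.
\bibitem{inst} R. Rapp, T. Sch\"afer, E. Shuryak and M. Velkovsky, Phys. Rev. Lett. 81 (1998) 53; M. Alford, K. Rajagopal and F. Wilczek, Phys. Lett. B422 (1998) 247.
\bibitem{Shu} E. Shuryak, {\em QCD phases at high density and instantons}, arXiv preprint (July 1998).
\bibitem{CFL} M. Alford, K. Rajagopal and F. Wilczek, Nucl. Phys. B537 (1999) 443.
\bibitem{Son} D.T. Son, Phys. Rev. D59 (1999) 094019.
\bibitem{pref} T. Sch\"afer and F. Wilczek, Phys. Rev. D60 (1999) 114033; R.D. Pisarski and D.H. Rischke, Phys. Rev. D61 (2000) 074017; D.K. Hong, V.A. Miransky, I.A. Shovkovy and L.C.R. Wijewardhana, Phys. Rev. D61 (2000) 056001.
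\bibitem{BLR} W.E. Brown, J.T. Liu and H.-c. Ren, Phys. Rev. D61 (2000) 114012.
\bibitem{WR} Q. Wang and D.H. Rischke, Phys. Rev. D65 (2002) 054005.
\bibitem{review} M. Alford, A. Schmitt, K. Rajagopal and T. Sch\"afer, Rev. Mod. Phys. 80 (2008) 1455.
\bibitem{BBS} S.R. Beane, P.F. Bedaque and M.J. Savage, nucl-th/0004013.
\bibitem{Ris} D.H. Rischke, {\em The prefactor of the color-superconducting gap}, in hep-ph/0201266.
\bibitem{SS} T. Sch\"afer and K. Schwenzer, hep-ph/0512309; Phys. Rev. D70 (2004) 054007.
\bibitem{RWR} P.T. Reuter, Q. Wang and D.H. Rischke, Phys. Rev. D70 (2004) 114029.
\bibitem{Fuj} Y. Fujimoto, arXiv:2508.19222.
\bibitem{BRST} W.E. Brown, J.T. Liu and H.-c. Ren, Phys. Rev. D62 (2000) 054013.
\bibitem{GR} A. Gerhold and A. Rebhan, Phys. Rev. D71 (2005) 085010, Eq.~(37). Their mass parameter is our $m/\sqrt2$.
\bibitem{HDL} E. Braaten and R.D. Pisarski, Phys. Rev. D45 (1992) 1827; C. Manuel, Phys. Rev. D53 (1996) 5866.
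\bibitem{Raoux} A. Raoux, F. Pi\'echon, J.-N. Fuchs and G. Montambaux, Phys. Rev. B91 (2015) 085120, arXiv:1411.5940.
\bibitem{BKV} D. Belitz, T.R. Kirkpatrick and T. Vojta, Phys. Rev. B55 (1997) 9452.
\bibitem{Sch} T. Sch\"afer, Nucl. Phys. B575 (2000) 269.
\bibitem{iso} D.T. Son and M.A. Stephanov, Phys. Rev. Lett. 86 (2001) 592.
\end{thebibliography}
}

\end{document}
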